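# The pinning number of disjoint convex polytopes in three-space is eight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aronov, Cheong, Goaoc and Rote conjectured that a line pinned by pairwise disjoint convex polytopes in ℝ³ is already pinned by a bounded number of them. We prove the conjecture and show that the optimal bound is eight. The upper bound follows from a local Helly theorem for arbitrary disjoint compact convex sets: if a line is a connected component of their space of transversals, then this already holds for at most eight of the sets. We also show that no bound exists for disjoint polytopes in any dimension d ≥ 4.

## 1. Introduction

Let F be a finite family of compact convex sets in ℝᵈ. Let 𝒯(F) be the space of its *transversals*, the lines meeting every member of F. For ℓ ∈ 𝒯(F) we say that

- F *pins* ℓ if ℓ is an isolated point of 𝒯(F);
- F *locks* ℓ if {ℓ} is a connected component of 𝒯(F).

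Pinning implies locking. If the sets are semialgebraic, for example polytopes, the two notions coincide, because 𝒯(F) is then semialgebraic and has finitely many components. A pinning is *minimal* if no proper subfamily pins ℓ.

### Previous results

Minimal pinnings by disjoint convex figures in the plane have size three, a fact used by Hadwiger [7]. For disjoint balls in ℝᵈ the size is at most 2d−1 (Borcea, Goaoc and Petitjean [2]), and this is sharp [3]. Goaoc, König and Petitjean [6] proved the bound 12 for balls in ℝ³ no two of which are externally tangent on ℓ, and extended it to semialgebraic ovaloids.

For polytopes in ℝ³, the best result known to us is the main theorem of Aronov, Cheong, Goaoc and Rote [1]. It assumes that **no facet is coplanar with ℓ**. Under this assumption a minimal pinning has size at most eight, and at most six if the polytopes are pairwise disjoint. Without the assumption, they construct arbitrarily large minimal pinnings by overlapping polytopes.

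They conjecture that disjointness alone gives a bound. They also note that they know no minimal pinning by more than six disjoint convex sets, and they raise the question of higher dimensions.

### New results

**Theorem 1.** *Let F be a finite family of compact convex sets in ℝ³, and let ℓ be a transversal such that the sets K ∩ ℓ, K ∈ F, are pairwise disjoint. If F locks ℓ, then some subfamily of at most eight sets locks ℓ.*

No general position, smoothness or full-dimensionality is assumed, and the sets may overlap away from ℓ.

**Theorem 2.** *There are eight pairwise disjoint rectangular boxes in ℝ³ that form a minimal pinning of a line.*

**Corollary.** *The largest size of a minimal pinning of a line by pairwise disjoint convex polytopes in ℝ³ is exactly eight. The same holds for pairwise disjoint compact convex semialgebraic sets.*

Thus the conjecture of [1] is true, while the bound six does not survive the removal of the coplanarity assumption. The next theorem shows that the corollary extends neither to higher dimensions nor to all smooth bodies.

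**Theorem 3.** *There are arbitrarily large minimal pinnings of a line*

*(a) by pairwise disjoint d-dimensional convex polytopes in ℝᵈ, for every d ≥ 4;*

*(b) by pairwise disjoint convex bodies in ℝ³ with C^∞ boundaries of positive curvature.*

By (b), "locks" cannot be replaced by "pins" in Theorem 1. Part (b) also shows that the bound five for smooth strictly convex bodies, announced in the conference abstract [9], needs an additional hypothesis.

### Method

A facet coplanar with ℓ can impose a disjunction of two conditions on nearby lines, so the linearization used in [1] does not apply. We work instead in the plane of slopes.

The directions in which ℓ can be tilted are restricted by a planar problem about ordered transversals to cones. Apart from one easy case, the solutions of that problem form at most two arcs of directions (Section 3). A winding number argument shows that each arc is closed off by four sets (Section 4). This gives the bound 2·4.

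The idea of moving a non-transversal direction along a path certified by at most three sets, used in Lemma 6, appears in the work of Cheong, Goaoc and Holmsen [4].

We use the following standard fact several times.

**Alternation.** *If a real polynomial q of degree at most k satisfies (−1)ⁱq(zᵢ) ≥ 0 at points z₁ < … < z_{k+2}, then q = 0.*

Indeed, the divided difference Σᵢ q(zᵢ)/∏_{j≠i}(zᵢ−zⱼ) vanishes. Its terms all have the same weak sign, so every q(zᵢ) is zero.

## 2. Slopes and cones

In Sections 2–5, F and ℓ satisfy the hypotheses of Theorem 1, and F locks ℓ. Write points of ℝ³ as (x,z) with x ∈ ℝ², and let ℓ be the z-axis. A non-horizontal line has the form {(p+zv, z) : z ∈ ℝ}. We call v ∈ ℝ² its *slope*.

Locking depends only on the transversals near ℓ. This follows from the boundary bumping theorem: a nontrivial compact connected metric space contains arbitrarily small nontrivial connected sets through each of its points.

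Intersecting every set with a cylinder |x| ≤ r does not change which lines near ℓ meet it. For small r, the resulting sets have disjoint ranges of z. We may therefore assume that F = {K₁,…,Kₘ} with

Kᵢ ⊂ ℝ² × Zᵢ, where Z₁ < Z₂ < … < Zₘ are disjoint compact intervals.

We identify subfamilies G with subsets of {1,…,m}. Let D(G) ⊂ ℝ² be the set of slopes of non-horizontal transversals to G. Let Λ(G) be the component of 0 in D(G).

Passing from lines to their directions is a standard device; compare [5, Lemma 24].

**Lemma 1.** *G locks ℓ if and only if Λ(G) = {0}.*

*Proof.* If |G| ≤ 1, both statements are false. Otherwise no transversal is horizontal, and the slope map 𝒯(G) → D(G) is a continuous surjection of compact spaces with convex fibres. Hence the preimage of Λ(G) is connected. So if G locks ℓ, then Λ(G) = {0}.

Conversely, suppose Λ(G) = {0}. Then the component of ℓ consists of vertical lines. Suppose it contains a line {p} × ℝ with p ≠ 0. Each Kᵢ, i ∈ G, contains a segment joining ℓ to that line. For all small t, the line {((½+tz)p, z)} crosses all these segments. So tp ∈ D(G) for all small t, a contradiction. ∎

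Let Wᵢ ⊂ ℝ² be the closed convex cone generated by the vertical projection of Kᵢ. Let

Nᵢ = {n ∈ ℝ² : n·x ≤ 0 for all x ∈ Wᵢ}

be its polar cone. Like every closed convex cone in the plane, Nᵢ is finitely generated.

Define O(G) ⊂ S¹ as the set of unit vectors w for which there are p ∈ ℝ² and a strictly increasing real sequence (zᵢ)_{i∈G} with

p + zᵢw ∈ Wᵢ for all i ∈ G.  (1)

The zᵢ need not lie in Zᵢ. The sets D(G), Λ(G) and O(G) all decrease as G grows. Since a transversal meets the Kᵢ at increasing heights,

v ∈ D(G) and v ≠ 0 imply v/|v| ∈ O(G).  (2)

We first dispose of a degenerate case. A *block* is either

- a triple i < j < k with n ∈ Nᵢ, −n ∈ Nⱼ and n ∈ Nₖ for some n ≠ 0, or
- a pair i < j with both n and −n in Nᵢ ∩ Nⱼ for some n ≠ 0.

**Lemma 2.** *If F contains a block, then at most seven members of F lock ℓ.*

*Proof.* For a transversal to the block, the affine function z ↦ n·(p+zv) either alternates weakly at three points or vanishes at two. So the transversal lies in the plane Π = {(x,z) : n·x = 0}.

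For i < j, let Dᵢⱼ be the set of slopes of lines joining Kᵢ ∩ Π to Kⱼ ∩ Π. It is a compact interval containing 0 in the line n^⊥. By Helly's theorem in dimension one, D(G) = ⋂_{i<j in G} Dᵢⱼ whenever G contains the block.

Thus D(F) is an interval, and it equals {0} by Lemma 1. So at most two of the intervals Dᵢⱼ already have intersection {0}. Take their indices together with the block. ∎

**Through Section 5, we assume that F contains no block.**

## 3. Ordered transversals to planar cones

Write e(β) = (cos β, sin β). A set E = {i₁ < … < iᵣ} is a *frame* if, possibly after reflecting the plane, there are angles β₁ < … < βᵣ < β₁+π such that one of the following holds:

- r = 4, and (−1)ᵏ det(e(βₖ), x) ≥ 0 for every k and every x ∈ W_{iₖ};
- r = 3, and W_{iₖ} ⊂ ℝe(βₖ) for every k.

The second kind arises only from flat sets.

**Lemma 3.** *Suppose G contains no frame. Then either O(H) = ∅ for some H ⊂ G with |H| ≤ 5, or O(G) is nonempty and connected.*

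*Proof.* Consider the closed convex cone

𝒩 = {n = (nᵢ)_{i∈G} : nᵢ ∈ Nᵢ, Σnᵢ = 0}.

For a strictly increasing sequence z = (zᵢ)_{i∈G}, put y_z(n) = Σzᵢnᵢ.

*Case 1: y_z(n) = 0 for some z and some nonzero n ∈ 𝒩.* Among all such pairs (z,n), choose one whose support H = {i : nᵢ ≠ 0} is smallest. The origin lies in the convex hull of the vectors aᵢ(z) = (nᵢ, zᵢnᵢ) ∈ ℝ⁴, i ∈ H. Carathéodory's theorem gives |H| ≤ 5. Clearly |H| ≥ 3, and |H| = 3 would give a block.

Suppose |H| = 4. The solutions of Σnᵢ = Σzᵢnᵢ = 0 supported on H are

nᵢ = (a + zᵢb) / ∏_{j∈H, j≠i}(zᵢ − zⱼ), with a, b ∈ ℝ².

If a and b were linearly dependent, the aᵢ(z) would lie in a two-dimensional subspace, and Carathéodory's theorem would give a smaller support.

So the four points a+zᵢb lie in order on a line missing the origin. Their polar angles are strictly monotone and span less than π. The denominators alternate in sign. Rotating these four vectors by a suitable right angle shows that H is a frame, a contradiction.

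Hence |H| = 5. Keep n fixed and let z range over the convex set of strictly increasing sequences. By minimality, the origin never lies in the convex hull of four of the aᵢ(z). So whenever it lies in the convex hull of all five, that hull is a 4-simplex with the origin in its interior. The set of z for which this happens is nonempty, open and closed. Thus it happens for every z.

A solution of (1) for H would give (p,w)·aᵢ(z) ≤ 0 for all i ∈ H, and hence (p,w) = 0. Therefore O(H) = ∅.

*Case 2: y_z(n) ≠ 0 for all z and all nonzero n ∈ 𝒩.* We first show that 𝒩 contains no line. Suppose n and −n belong to 𝒩, with n ≠ 0. Then Wᵢ ⊂ nᵢ^⊥ for every i in the support. No two of these nᵢ are parallel, since there is no block. As they sum to zero, there are at least three of them, and any three give a frame. This is a contradiction.

By Farkas' lemma, for given z and w, the system (1) has a solution p exactly when w belongs to the convex cone

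C_z = {w : y_z(n)·w ≤ 0 for all n ∈ 𝒩}.

Thus O(G) = ⋃_z (C_z ∩ S¹). If 𝒩 = {0}, this is S¹.

Otherwise, let M be the convex hull of the unit vectors of 𝒩. It is compact, and it misses 0 because 𝒩 contains no line. So y_z(M) is a compact convex set missing 0, and some unit vector w satisfies y_z(n)·w < 0 for all n ∈ M. This w is interior to C_z, and it belongs to C_{z′} for all z′ near z.

Hence each C_z ∩ S¹ is nonempty and connected, and it meets C_{z′} ∩ S¹ for all nearby z′. Since z ranges over a connected set, the union is connected. ∎

**Lemma 4.** *Fix a frame E. For all G ⊃ E one can write O(G) = O₀(G) ∪ O₁(G) so that, for j = 0, 1:*

*(a) Oⱼ(G) is connected or empty, and it decreases as G grows;*

*(b) if Oⱼ(G) = ∅, then Oⱼ(E ∪ {h,i}) = ∅ for some h, i ∈ G.*

*Proof.* **Step 1: every solution of (1) has Δ := det(p,w) > 0.**

Let r = 3. If Δ = 0, then two of the three points p+z_{iₖ}w are nonzero and parallel. This is impossible, since the lines ℝe(βₖ) are distinct. If Δ < 0, the polar angles of the three points decrease, by less than π in total. But the two decrements are at least π−(β₂−β₁) and π−(β₃−β₂), whose sum exceeds π.

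Let r = 4, and suppose Δ ≤ 0. Rotate the plane so that all βₖ lie in (−π/2, π/2). Put bₖ = tan βₖ and ζₖ = z_{iₖ}. Both sequences are strictly increasing. The numbers

gₖ = (p₂+ζₖw₂) − bₖ(p₁+ζₖw₁)

satisfy (−1)ᵏgₖ ≥ 0. If w₁ = 0, then w₂gₖ = w₂p₂ + ζₖ − bₖΔ is strictly increasing in k, which contradicts this alternation. If w₁ ≠ 0, then

−w₁gₖ = Δ + w₁² sₖtₖ, where sₖ = ζₖ + p₁/w₁ and tₖ = bₖ − w₂/w₁.

For some k ∈ {2,3}, the left side is nonnegative at k and nonpositive at k−1 and k+1. Then sₖtₖ ≥ 0, so sₖ and tₖ are both nonnegative or both nonpositive. Both sequences are strictly increasing, so their product is strictly larger at k+1 or at k−1. This is a contradiction.

**Step 2: two types of solutions.**

Take a solution of (1) and write w = e(θ). By Step 1, the points p+zᵢw are nonzero and have polar angles φᵢ such that

(φᵢ)_{i∈G} is strictly increasing, θ−π < φᵢ < θ, and e(φᵢ) ∈ Wᵢ.  (3)

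Conversely, (3) implies e(θ) ∈ O(G). Indeed, a line with direction e(θ) and Δ > 0 crosses the rays with angles in (θ−π, θ) in increasing order.

Any two of the numbers ψₖ = φ_{iₖ} − βₖ differ by less than π. If r = 3, they are multiples of π, so they all equal the same multiple jπ. If r = 4, then (−1)ᵏ sin ψₖ ≥ 0. So some multiple jπ lies between the smallest and the largest ψₖ, and |ψₖ − jπ| < π for all k. In both cases,

(−1)^{k+j}(φ_{iₖ} − βₖ − jπ) ≥ 0 for all k, with equality if r = 3.  (4)

Adding a multiple of 2π to θ and to all φᵢ, we may assume j ∈ {0,1}.

Let Aⱼ(G) be the set of real tuples (θ, (φᵢ)_{i∈G}) satisfying (3) and (4). Let Oⱼ(G) be the set of the corresponding vectors e(θ). Then O(G) = O₀(G) ∪ O₁(G), and both parts decrease as G grows.

**Step 3: Aⱼ(G) is convex.**

Extend the data periodically by

φ_{i+m} = φᵢ + π for i ∈ G+mℤ,  i_{k+r} = iₖ + m,  β_{k+r} = βₖ + π.

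The extended sequences are strictly increasing, and (4) holds for every integer k.

Take two tuples in Aⱼ(G), with angle sequences φ and φ′, and let i ∈ G. The interval [i, i+m] contains at least three consecutive terms of (iₖ). So it contains iₖ and i_{k+1} for some k with k+j odd. By (4),

φ′ᵢ ≤ φ′_{iₖ} ≤ βₖ + jπ < β_{k+1} + jπ ≤ φ_{i_{k+1}} ≤ φ_{i+m} = φᵢ + π.

By symmetry, |φᵢ − φ′ᵢ| < π. Since Wᵢ is a convex cone, it contains e(γ) for every γ between φᵢ and φ′ᵢ. All other conditions in (3) and (4) are linear. So Aⱼ(G) is convex, which proves (a).

**Step 4: proof of (b).**

Suppose Aⱼ(E ∪ {h,i}) ≠ ∅ for all h, i ∈ G, and choose one tuple from each of these sets. For i ∈ G, let φᵢ⁻ and φᵢ⁺ be the least and greatest values of φᵢ among the chosen tuples that involve i.

These tuples all restrict to elements of the convex set Aⱼ(E ∪ {i}). Hence every value φᵢ ∈ [φᵢ⁻, φᵢ⁺] satisfies e(φᵢ) ∈ Wᵢ, and also (4) if i ∈ E.

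Extend φ⁻ and φ⁺ periodically as above. Any two indices of G occur together in a chosen tuple, so φₕ⁻ < φᵢ⁺ whenever h < i in G+mℤ. For 0 < η < π/m, define

φᵢ = max {φₕ⁻ + (i−h)η : h ∈ G+mℤ, h ≤ i}.

The maximum is attained with i−m < h ≤ i. So for small η we have φᵢ ∈ [φᵢ⁻, φᵢ⁺] for all i.

This sequence is strictly increasing and satisfies φ_{i+m} = φᵢ + π. Its values on G therefore span less than π, and we can choose θ satisfying (3). Thus Aⱼ(G) ≠ ∅. ∎

## 4. Four sets close off an arc

For v ∈ ℝ², let Pᵢ(v) = {x − zv : (x,z) ∈ Kᵢ}. This is a compact convex set, with support function

hᵢ(n,v) = max {n·(x − zv) : (x,z) ∈ Kᵢ}.

We have v ∈ D(T) exactly when the sets Pᵢ(v), i ∈ T, have a common point. Separating their product from the diagonal shows that v ∉ D(T) if and only if there are vectors (nᵢ)_{i∈T} with

Σnᵢ = 0 and Σhᵢ(nᵢ,v) < 0.  (5)

Call T an *obstruction at v* if |T| ≤ 3 and v ∉ D(T). By Helly's theorem, every v ∉ D(F) has an obstruction.

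**Lemma 5.** *Any two obstructions T and T′ at v are joined by a chain of obstructions at v in which the union of any two consecutive terms has at most four elements.*

*Proof.* Choose vectors as in (5) for T and for T′. List them together as (nₐ), remembering for each the index i to which it belongs, and let cₐ = hᵢ(nₐ,v). Consider the polytope and the linear function

Q = {μ ≥ 0 : Σμₐ = 1, Σμₐnₐ = 0},  c(μ) = Σμₐcₐ.

There are three equations. So a vertex of Q uses at most three coordinates, and an edge uses at most four. If c < 0 at a vertex, the corresponding half-planes nₐ·x ≤ cₐ have no common point. The indices used by that vertex then form an obstruction.

By (5), the face of Q that uses only the vectors chosen for T has a point with c < 0, and hence a vertex with c < 0. The same holds for T′.

From any vertex there is an edge path, along which c does not increase, to the face where c is minimal. The graph of that face is connected. So our two vertices are joined by an edge path on which c < 0. Its vertices give the required chain. ∎

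An *escape from v* is a pair (T,w), with |T| ≤ 3 and w ∈ S¹ ∖ O(T), such that

v′ + tw ∉ D(T) for all t ≥ 0 and all v′ in some neighbourhood of v.

An escape from v is also an escape from all nearby points.

**Lemma 6.** *There are ρ > 0 and a finite set Ω ⊂ S¹ with the following property. If |v| < ρ and T is an obstruction at v, then (T,w) is an escape from v for some w ∈ Ω.*

*Proof.* It suffices to treat a fixed T with |T| ≤ 3. Let S be the compact set of tuples n = (nᵢ)_{i∈T} with Σnᵢ = 0 and Σ|nᵢ| = 1. Put h(n,v) = Σhᵢ(nᵢ,v). Since ℓ meets every Kᵢ, we have h(n,0) ≥ 0. Equality holds exactly on the compact set S₀ ⊂ S where nᵢ ∈ Nᵢ for all i.

We claim that for every n ∈ S₀ there is a unit vector w with

Σ zᵢ nᵢ·w > 0 for all strictly increasing (zᵢ).  (6)

If the support of n is i < j, take w = nⱼ/|nⱼ|. If it is i < j < k, the sum in (6) equals

(zₖ−zⱼ) nₖ·w − (zⱼ−zᵢ) nᵢ·w.

The vector nₖ is not a positive multiple of nᵢ, since there is no block. So we can choose w with nₖ·w > 0 > nᵢ·w. This proves the claim.

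Such a w does not belong to O(T). Indeed, a solution of (1) would give 0 ≥ Σnᵢ·(p+zᵢw) = Σzᵢnᵢ·w, contradicting (6).

By compactness of ∏Zᵢ, the inequality in (6) holds for all z ∈ ∏Zᵢ, with the same w, on an open neighbourhood of n in S. Cover S₀ by finitely many such neighbourhoods, and put their vectors w into Ω. On the compact remainder of S we have h(·,0) > 0. So h(·,v) > 0 there for |v| < ρ, if ρ is small.

Now let |v| < ρ and v ∉ D(T). By (5), h(n,v) < 0 for some n ∈ S. This n lies in one of the chosen neighbourhoods. For the associated w, all t ≥ 0 and all v′ near v,

h(n, v′+tw) = max_{(xᵢ,zᵢ)∈Kᵢ} [ Σnᵢ·(xᵢ − zᵢv′) − t Σzᵢnᵢ·w ] ≤ h(n,v′) < 0.

So v′+tw ∉ D(T). ∎

The next lemma is the main step.

**Lemma 7.** *For every u ∈ O(F) there is B ⊂ F with |B| ≤ 4 such that no nonzero point of Λ(B) has its direction in the component of O(B) containing u.*

*Proof.* Measure all polar angles from u. Throughout, we consider only escapes with w ∈ Ω.

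**Step 1: for every δ > 0, there is no continuous real-valued polar angle on U_δ = {|v| < δ} ∖ D(F).**

By Lemma 1, {0} is a component of the compact set D(F). In a compact metric space, a component is the intersection of its open-and-closed neighbourhoods. So there is a set C, open and closed in D(F), with 0 ∈ C ⊂ {|v| < δ}.

Take a fine square grid with 0 in the interior of a square. The union of the closed squares meeting C lies in {|v| < δ} and misses D(F) ∖ C. Its oriented boundary is a cycle in U_δ with winding number 1 about 0. A continuous polar angle on U_δ would force that winding number to be 0.

**Step 2: two escapes that disagree and use at most four sets.**

Let (T,w) be an escape from v. Since u ∈ O(F) ⊂ O(T), we have w ≠ u. So w has a polar angle α(w) ∈ (0, 2π). The ray from v in direction w misses 0, because 0 ∈ D(T). Hence v has a unique polar angle λ(v,w) with

|λ(v,w) − α(w)| < π.

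This angle depends continuously on v.

Let δ < ρ. By Lemma 6, every v ∈ U_δ has an escape. Suppose that, at each such v, all escapes gave the same value of λ. These values would define a continuous polar angle on U_δ, contrary to Step 1.

So some v ∈ U_δ has two escapes with different values of λ. Join their obstructions by the chain of Lemma 5, and choose an escape for each intermediate term by Lemma 6. Two consecutive escapes (T,w) and (T′,w′) then have different values of λ, and |T ∪ T′| ≤ 4.

There are only finitely many pairs (T,w). Letting δ → 0, we obtain fixed pairs (T,w) and (T′,w′), and a sequence vₖ → 0, such that both pairs are escapes from every vₖ and λ(vₖ,w) ≠ λ(vₖ,w′). Put B = T ∪ T′.

**Step 3: the two rays cross the sector containing u.**

Necessarily w ≠ w′. Say α = α(w) is smaller than α′ = α(w′). The difference λ(vₖ,w′) − λ(vₖ,w) is a nonzero multiple of 2π lying in (−2π, 4π). So it equals 2π.

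Let J ⊂ S¹ be the open arc of directions with angles in (α′−2π, α). It contains u, and its endpoints w′ and w lie outside O(B). Hence J contains the component of u in O(B).

The rays from vₖ in directions w and w′ both miss D(B). Starting from λ = λ(vₖ,w), the polar angle tends monotonically to α along the first ray, and to α′−2π along the second. If α′−2π < λ < α, the two rays together sweep out J. Otherwise one of them alone sweeps over J.

In either case there is a continuous function rₖ : J → (0,∞) such that rₖ(ξ)ξ lies on one of the two rays for every ξ ∈ J. For fixed k, this function is bounded away from zero, because the rays are closed and miss 0.

Every point of the rays is within distance |vₖ| of R = ℝ_{≥0}w ∪ ℝ_{≥0}w′. So rₖ(ξ)·dist(ξ,R) ≤ |vₖ|, and therefore

rₖ(ξ) → 0 as k → ∞, for every fixed ξ ∈ J.  (7)

**Step 4: conclusion.**

Define gₖ on Λ(B) by gₖ(v) = |v|/rₖ(v/|v|) if v ≠ 0 and v/|v| ∈ J, and by gₖ(v) = 0 otherwise. It is continuous at 0 because rₖ is bounded away from zero. It is continuous elsewhere because, by (2), no nonzero point of D(B) has direction w or w′.

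We have gₖ(0) = 0. Also gₖ never equals 1, since the rays miss D(B). As Λ(B) is connected, gₖ < 1 everywhere on it.

A nonzero v ∈ Λ(B) with direction ξ ∈ J would thus satisfy |v| < rₖ(ξ) for all k. This contradicts (7). ∎

## 5. Proof of Theorem 1

By Lemma 2 we may assume that there is no block. By Lemma 1 it suffices to find G with |G| ≤ 8 and Λ(G) = {0}.

**Suppose O(F) = ∅.** If F has no frame, Lemma 3 gives G with |G| ≤ 5 and O(G) = ∅. If F has a frame, apply Lemma 4(b) for j = 0 and for j = 1. This gives G with |G| ≤ 4+2+2 and O(G) = ∅. In both cases D(G) = {0} by (2).

**Suppose O(F) ≠ ∅.** Choose u ∈ O(F), and let B be given by Lemma 7. If O(B) is connected, then Λ(B) = {0} by (2) and Lemma 7.

Otherwise, Lemma 3 shows that B contains a frame E. Apply Lemma 4 with this frame, and name the two types so that u ∈ O₀(F). For every G ⊃ B, the set O₀(G) is a connected subset of O(B) containing u. By Lemma 7,

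no nonzero point of Λ(G) has its direction in O₀(G).  (8)

If O₁(F) = ∅, then by Lemma 4(b) we can add at most two sets to B to obtain G with O₁(G) = ∅. Now (2) and (8) give Λ(G) = {0}.

If O₁(F) ≠ ∅, choose u′ ∈ O₁(F). Let B′ be given by Lemma 7 for u′, and put G = B ∪ B′. Then |G| ≤ 8. The set O₁(G) is a connected subset of O(B′) containing u′. So no nonzero point of Λ(G) has its direction in O₁(G). Together with (2) and (8), this gives Λ(G) = {0}. ∎

## 6. Proof of Theorem 2

Use scalar coordinates (x,y,z), with ℓ the z-axis. The paraboloid y = xz contains the lines {(t,tz,z) : z ∈ ℝ}. Roughly, four boxes will stop ℓ from moving towards t > 0, and four others will stop it from moving towards t < 0.

Put δ = 1/100, and let 0 < ε < δ. For i = 1,…,8, put σᵢ = (−1)ⁱ. Put τᵢ = 1 for i ≤ 4 and τᵢ = −1 for i ≥ 5. This divides the indices into two groups.

Let Rᵢ be a rectangle in the half-plane σᵢ(y − 2ix) ≥ 0 that has the origin as the midpoint of a side. Define

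Kᵢ = Rᵢ × {2i − σᵢτᵢs : ε ≤ s ≤ δ}.

These boxes meet ℓ and lie in disjoint horizontal slabs.

Describe a non-horizontal line by affine functions x(z) and y(z). Put q(z) = y(z) − z·x(z), a polynomial of degree at most two. At the height z = 2i − σᵢτᵢs, the half-plane condition for Kᵢ reads

σᵢq(z) ≥ τᵢ s x(z).  (9)

**The line ℓ is the only transversal.** Given a transversal, choose for each i a height zᵢ and a parameter sᵢ ∈ [ε,δ] satisfying (9). Put μ = max|x(zᵢ)|. Then σᵢq(zᵢ) ≥ −δμ for all i.

The coefficient of z² in q is −x′, where x′ is the slope of x(z). It equals the second divided difference of q at any three consecutive zᵢ. The weights in this divided difference have signs +, −, +. Their absolute values sum to at most 2, because consecutive zᵢ differ by more than 1. Using (z₁,z₂,z₃) and (z₂,z₃,z₄), we obtain |x′| ≤ 2δμ.

Since z₈ − z₁ < 15, the values x(zᵢ) differ from one another by at most 30δμ ≤ μ. So they are all nonnegative or all nonpositive. In one of the two groups, (9) therefore gives

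σᵢq(zᵢ) ≥ sᵢ|x(zᵢ)| ≥ 0

at all four indices. Alternation gives q = 0, and then x(zᵢ) = 0 at these indices. Hence x = y = 0, and the line is ℓ.

**For small ε, every box is needed.** Omit Kⱼ, and put τ = τⱼ. Impose x(0) = τ. Also impose equality in (9), with s = ε, for the three remaining indices in the group of j. These are four linear equations in the four coefficients of x(z) and y(z), and they depend continuously on ε.

For ε = 0, the last three equations say that q has three distinct roots. So the system then has the unique solution x(z) = τ, y(z) = τz. At this solution, (9) holds strictly with s = δ for every index of the other group, since it reads 0 ≥ −δ.

For sufficiently small ε > 0, the system therefore has a solution that satisfies (9), for a suitable s, at each of the seven remaining indices. Multiplying x and y by a small t > 0 gives a transversal to the seven boxes. It differs from ℓ and tends to ℓ as t → 0.

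Choose ε small enough for all eight values of j. ∎

Theorems 1 and 2 together prove the Corollary.

## 7. Proof of Theorem 3

In each part we construct, for every n ≥ 2, a pinning with n members none of which can be omitted. Any minimal pinning contained in it has size at least n.

### (a) Polytopes in dimension d ≥ 4

Write points as (x,z) with x ∈ ℝ^{d−1}, and let ℓ be the z-axis. For a nonzero linear form f and an integer c, define the d-dimensional polytopes

V(f,c) = {(x,z) : ‖x‖_∞ ≤ 1, |z−c| ≤ ¼, f(x) ≥ |z−c|},

P(f,c) = {(x,z) : ‖x‖_∞ ≤ 1, |z−c| ≤ ¼, f(x) ≥ 0}.

All of them meet ℓ, and polytopes with different values of c are disjoint.

We consider only lines z ↦ (x(z),z) sufficiently close to ℓ. For such a line, f(x(z)) has slope less than 1 in absolute value. So the line meets V(f,c) if and only if f(x(c)) ≥ 0.

Choose the following polytopes of type V, all at distinct negative integers c.

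1. Take five with f = ±(c²x₁ − cx₂ + x₃), the signs alternating in the order of c. By alternation, a line meets all five exactly when the cubic z²x₁(z) − zx₂(z) + x₃(z) vanishes identically. This means that (x₁,x₂,x₃)(z) = (s, sz+t, tz) for some real s and t.
2. For each k with 4 ≤ k ≤ d−1, take three with f = ±xₖ and alternating signs. They force xₖ(z) ≡ 0.
3. Take one with f = x₂ − (c+1)x₁ and one with f = (c+n)x₁ − x₂. They impose s ≤ t ≤ ns.

Apart from ℓ, the nearby transversals to these polytopes are exactly the lines above with s > 0 and t/s ∈ [1,n].

For j = 1,…,n, add Pⱼ = P(fⱼ, j), where

fⱼ = (j² − 3/16)x₁ − jx₂ + x₃.

On the lines just described, fⱼ(x(z)) = (z−j)(t−js) − 3s/16. So such a line meets Pⱼ if and only if |t/s − j| ≥ ¾.

Every ratio in [1,n] violates one of these conditions, so the family pins ℓ. The lines with t = js and small s > 0 miss only Pⱼ. Hence no Pⱼ can be omitted. ∎

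### (b) Smooth bodies in ℝ³

Holmsen and Matoušek [8] and Cheong, Goaoc and Holmsen [4] use convex sets to select lines from one ruling of a hyperbolic paraboloid. We use a smooth version of this idea.

Fix a C^∞ function χ with χ = 0 on (−∞,1], χ″ > 0 on (1,∞), and χ(2) = 2. Let σ = ±1 and c ∈ 5ℤ. Let f ≥ 0 be a C^∞ function with f(0) = 0 and |f″| < 1. Put Y = σ(y − cx), and define K(c,σ,f) by

Φ := ½x² + ½(z−c)² + f(x) + χ(Y) − Y ≤ 0.

The function Φ is convex, and it is negative at (x,Y,z) = (0,1,c). On K(c,σ,f) we have 0 ≤ Y ≤ 2, and hence |x| ≤ 2 and |z−c| ≤ 2. So this set is a convex body with C^∞ boundary, and bodies with different c lie in disjoint horizontal slabs.

In the affine coordinates (x,Y,z), the Hessian of Φ is diag(1+f″, χ″, 1). It is degenerate only for Y ≤ 1, and only in the Y-direction. There ∂Φ/∂Y = −1, so this direction is not tangent to the boundary. The boundary therefore has positive curvature.

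The defining inequality can be rewritten as

σ(y − xz) ≥ ½(z − c − σx)² + f(x) + χ(Y).  (10)

Take four bodies with f = 0, increasing c and alternating σ. By (10) and alternation, every transversal to them has y(z) − z·x(z) ≡ 0. So it is one of the lines ℓₜ = {(t,tz,z) : z ∈ ℝ}.

For |t| ≤ 1, the line ℓₜ meets K(c,σ,f) if and only if f(t) = 0. Necessity follows from (10). For sufficiency take z = c+σt, where Y = t² ≤ 1.

For j = 1,…,n, let

Sⱼ = {0} ∪ {1/k : k ≥ 1, k ≢ j (mod n)}.

This set is closed. So it is the zero set of a C^∞ function fⱼ ≥ 0 with |fⱼ″| < 1, obtained by summing sufficiently small bump functions. Add n bodies K(cⱼ,1,fⱼ) at new, distinct heights cⱼ ∈ 5ℤ.

Since ⋂Sⱼ = {0}, the family pins ℓ₀. If the j-th added body is omitted, the lines ℓ_{1/k} with k ≡ j (mod n) are transversals converging to ℓ₀. So none of these n bodies can be omitted. ∎
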